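\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Kh}{K^{1/2}}

\title{\Large\bf A short proof of the eigenvalue estimates for the Dolbeault operator on Hermitian spin surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be the first eigenvalue of the Dolbeault operator of a compact Hermitian spin surface with scalar curvature $s$ and conformal scalar curvature $k$. Alexandrov, Grantcharov and Ivanov proved that $\lambda^2\ge\frac16\inf s$ if $k\ge0$ and that $\lambda^2\ge\frac12\inf k$ if $k>0$. We give a short proof of both estimates, of their limiting cases and of the accompanying vanishing theorem. The Dolbeault operator is replaced by a non-self-adjoint operator which agrees with it on positive spinors. Both estimates then come from completing a square in the Lichnerowicz formula.
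\\[4mm]
{\bf Running title:} Eigenvalue estimates for the Dolbeault operator
\\[2mm]
{\bf MS classification:} 53C27; 53C55; 58J50
\end{abstract}

\section{Introduction}

On a compact spin manifold the Lichnerowicz formula \cite{L} turns positive scalar curvature into a lower bound for the square of the Dirac operator $D$. The sharp bound is due to Friedrich \cite{F}, and its K\"ahler counterpart to Kirchberg \cite{K}. On a Hermitian manifold a spin structure amounts to a square root $\Kh$ of the canonical bundle, so the Dolbeault operator $\Box=\sqrt2(\db+\db^*)$ of $\Kh$ also acts on spinors. For K\"ahler metrics it equals $D$ (Hitchin \cite{H}).

Alexandrov, Grantcharov and Ivanov \cite{AGI} studied $\Box$ on surfaces which need not be K\"ahler, and obtained the three theorems below. In all of them $(M,g,J)$ is a compact connected Hermitian spin surface, $s$ is its scalar curvature, $k$ is its conformal scalar curvature, and $\lambda$ is an eigenvalue of $\Box$ of least absolute value.

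\begin{theo}\label{th1}
If $s\ge0$ and $s\not\equiv0$, then $H^r(M,\mathcal O(\Kh))=0$ for $r=0,1,2$.
\end{theo}

Their main results are two estimates for $\lambda$. The limiting cases involve two of Gauduchon's canonical connections $\nabla^t$, namely the Bismut connection $\nabla^{-1}$ and the connection $\nabla^{-3}$.

\begin{theo}\label{th2}
If $k\ge0$, then
\begin{equation}\label{est1}
\lambda^2\ge\tfrac16\inf\nolimits_M s,
\end{equation}
and the following three statements are equivalent.

(i) Equality holds in \eqref{est1}.

(ii) $k=0$, $s$ is constant, and $\Sigma_+M$ has a non-zero Bismut-parallel section.

(iii) $(M,g,J)$ is a flat torus, a hyper-K\"ahler $K3$ surface, or a coordinate quaternionic Hopf surface whose metric is conformal to the standard one and has constant scalar curvature. The spin structure is the one induced by the hyper-Hermitian structure.
\end{theo}

\begin{theo}\label{th3}
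If $k>0$, then
\begin{equation}\label{est2}
\lambda^2\ge\tfrac12\inf\nolimits_M k .
\end{equation}
Equality holds if and only if $k$ is constant and $\nabla^{-3}$ admits a non-zero Hermitian twistor spinor. When it holds, $g$ is locally conformally K\"ahler.
\end{theo}

We have made explicit two conventions from the proofs in \cite{AGI}: the spin structure is specified in (iii), and twistor spinors are sections of $\Kh$. Alexandrov \cite{A} later showed that the limiting surfaces of Theorem~\ref{th3} are ruled or Hopf surfaces, taking that theorem as known. We know of no proof of the estimates other than the original one.

That proof first excludes $\lambda=0$, using the vanishing of the plurigenera and the existence of Gauduchon metrics. It then applies Bismut's Weitzenb\"ock formula \cite{Bi} and, for \eqref{est2}, computes the norms of the twistor operators of the connections $\nabla^t$. The limiting cases use the index formula for the signature and Aronszajn's unique continuation theorem.

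The proof given here needs none of these steps. If $\theta$ is the Lee form, then $\Box$ equals $D-\frac14\theta$ on positive spinors and $D+\frac14\theta$ on negative ones. We give up self-adjointness and use $A=D-\frac14\theta$ on {\em all} spinors. We also allow a connection which is not metric. Completing a square then gives two expressions for $\|A\varphi\|^2$, with curvature terms $\frac s6+\frac k{12}$ and $\frac k4$. The first gives \eqref{est1}. The second gives \eqref{est2} once the derivative is split into types, as in Kirchberg's K\"ahler argument. Since $A$ has index zero, the same two expressions also control the kernel of $\Box$.

Identities of this kind are known. On positive spinors the first is the integral of Bismut's formula; see Agricola and Kraus \cite{AK} for related formulas with vectorial torsion. The second is an integrated case of the conformal Lichnerowicz formula in Buchholz \cite[Theorem~2.3]{Bu}. We prove both directly, and our contribution is the way they are used. As in \cite{AGI}, the surfaces in (iii) are identified by Boyer's classification \cite{Bo}; a remark at the end of Section~3 recalls a short proof of it. Section~4 contains examples.

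\section{Preliminaries}

Let $\Omega(X,Y)=g(X,JY)$. The Lee form is defined by $d\Omega=\theta\wedge\Omega$. The metric is K\"ahler when $\theta=0$ and locally conformally K\"ahler when $d\theta=0$. The conformal scalar curvature is the scalar curvature of the canonical Weyl connection; explicitly (see \cite[Section~2]{A}),
\begin{equation}\label{k}
k=s-3\delta\theta-\tfrac32|\theta|^2 .
\end{equation}
Passing from $g$ to $e^fg$ changes $\theta$ to $\theta+df$ and $k$ to $e^{-f}k$. We identify vectors with 1-forms, and write $|\cdot|$ for pointwise norms and $\|\cdot\|$ for $L^2$ norms.

The spinor bundle $\Sigma M$ is the sum of the bundles $\Sigma_rM=\Lambda^{0,r}M\otimes\Kh$, $r=0,1,2$, with $\Sigma_+M=\Sigma_0M\oplus\Sigma_2M$ and $\Sigma_-M=\Sigma_1M$ \cite{H}. Clifford multiplication by a real vector $X$, written by juxtaposition, is skew-Hermitian, and $XX=-|X|^2$. The quaternionic structure $j$ of $\Sigma M$ is antilinear, has square $-1$ and interchanges $\Sigma_0M$ and $\Sigma_2M$. It commutes with real vectors and is parallel for the lift of any metric connection on $TM$. With $\nabla$ the Levi-Civita connection, the Lichnerowicz formula \cite{L} reads
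\begin{equation}\label{lich}
\|D\varphi\|^2=\|\nabla\varphi\|^2+\int_M\frac s4|\varphi|^2 .
\end{equation}
We also quote Gauduchon's comparison of the two first order operators \cite{G3}:
\begin{equation}\label{box}
\Box=D\mp\tfrac14\theta\qquad\text{on }\Sigma_\pm M .
\end{equation}
In particular $\Box$ commutes with $j$.

Put $(U\wedge V)Y=g(U,Y)V-g(V,Y)U$. The canonical Hermitian connections \cite{G3} are
$$
\nabla^t_X=\nabla_X+\tfrac{t+1}4\,X\wedge\theta+\tfrac{t-1}4\,JX\wedge J\theta-\tfrac t2\,\theta(JX)J ,\qquad t\in\mathbb R ,
$$
and $\nabla^1$ is the Chern connection. They preserve each $\Sigma_rM$. On spinors $U\wedge V$ acts as $\frac12(UV+g(U,V))$, and $J$ acts on $\Sigma_0M=\Kh$ as $-i$. Moreover $X\wedge\theta+JX\wedge J\theta-\theta(JX)J$ is anti-self-dual, so it acts trivially on $\Sigma_+M$. Hence
\begin{align}
\nabla^{-1}_X&=\nabla_X+\tfrac14X\theta+\tfrac14\theta(X)&&\text{on }\Sigma_+M,\label{bis}\\
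\nabla^t_X&=\nabla^{-1}_X+\tfrac{t+1}4\,i\theta(JX)&&\text{on }\Sigma_0M.\label{t}
\end{align}
For $\psi\in\Gamma(\Sigma_0M)$ we have $\db\psi=(\nabla^1\psi)^{0,1}$, and we set
\begin{equation}\label{P}
P\psi=(\nabla^{-3}\psi)^{1,0}=(\nabla^1\psi)^{1,0}+\theta^{1,0}\otimes\psi .
\end{equation}
The solutions of $P\psi=0$ are the {\em Hermitian twistor spinors} of $\nabla^{-3}$.

Finally, consider triples of orthogonal almost complex structures with $J_1=J$ and $J_1J_2=-J_2J_1=J_3$, and let $\Omega_a$ be their K\"ahler forms. By linear algebra, $\sigma=\Omega_2+i\Omega_3$ gives a bijection between such triples and $(2,0)$-forms of length $2$. The triple {\em induces the spin structure} if $\sigma=\psi^2$ for a section $\psi$ of $\Kh$. It is {\em hyper-Hermitian} if every $J_a$ is integrable.

Boyer's theorem \cite{Bo} states that a compact hyper-Hermitian 4-manifold is conformally equivalent to a flat torus, to a hyper-K\"ahler $K3$ surface, or to a coordinate quaternionic Hopf surface. The last is a compact quotient of $\mathbb H\setminus\{0\}$ by a discrete group of right multiplications. Its structures $J_a$ are the left multiplications by the imaginary units, and its standard metric is $|dq|^2/|q|^2$.

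\section{Proof of the theorems}

On the whole of $\Sigma M$ define an operator and two connections by
$$
A=D-\tfrac14\theta,\qquad
B_X=\nabla_X+\tfrac14X\theta+\tfrac14\theta(X),\qquad
W_X=B_X+\tfrac12\theta(X).
$$
The connection $B$ is metric, because $X\theta+\theta(X)$ is skew-Hermitian. On $\Sigma_+M$ we have $A=\Box$ and $B=\nabla^{-1}$. On $\Sigma_0M$, formula \eqref{t} shows that $W$ agrees with $\nabla^{-3}$ along vectors of type $(1,0)$ and with $\nabla^1$ along vectors of type $(0,1)$. This gives the orthogonal decomposition
\begin{equation}\label{split}
W\psi=P\psi+\db\psi,\qquad\psi\in\Gamma(\Sigma_0M).
\end{equation}

\begin{lem}\label{lem1}
Every $\varphi\in\Gamma(\Sigma M)$ satisfies
\begin{align}
\|A\varphi\|^2&=\|B\varphi\|^2+\int_M\Big(\frac s6+\frac k{12}\Big)|\varphi|^2,\label{B}\\
\|A\varphi\|^2&=\|W\varphi\|^2+\int_M\frac k4|\varphi|^2.\label{W}
\end{align}
\end{lem}

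\begin{proof}
Let $C_X=\nabla_X+\frac14X\theta+c\,\theta(X)$, which is $B$ for $c=\frac14$ and $W$ for $c=\frac34$. Expanding in an orthonormal frame gives
\begin{align*}
|C\varphi|^2&=|\nabla\varphi|^2-\tfrac12\operatorname{Re}\langle D\varphi,\theta\varphi\rangle
+c\langle\theta,d|\varphi|^2\rangle+\big(\tfrac14-\tfrac c2+c^2\big)|\theta|^2|\varphi|^2,\\
|A\varphi|^2&=|D\varphi|^2-\tfrac12\operatorname{Re}\langle D\varphi,\theta\varphi\rangle+\tfrac1{16}|\theta|^2|\varphi|^2 .
\end{align*}
Subtract and integrate. Both values of $c$ satisfy $\frac3{16}-\frac c2+c^2=\frac c2$, so \eqref{lich} and \eqref{k} give
\[
\|A\varphi\|^2-\|C\varphi\|^2
=\int_M\Big(\frac s4-c\,\delta\theta-\frac c2|\theta|^2\Big)|\varphi|^2
=\int_M\Big(\frac s4-\frac c3(s-k)\Big)|\varphi|^2 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem2}
There is a spinor $\varphi$ with $\|\varphi\|=1$ and $\|A\varphi\|^2=\lambda^2$. If $\lambda\ne0$, it can be chosen in $\Gamma(\Sigma_0M)$.
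\end{lem}

\begin{proof}
Let $\lambda\neq0$. The $\lambda^2$-eigenspace of $\Box^2=2(\db\,\db^*+\db^*\db)$ is the sum of its intersections with the spaces $\Gamma(\Sigma_rM)$, and both $\Box$ and $j$ act on it injectively. Since $\Box$ maps $\Gamma(\Sigma_1M)$ to $\Gamma(\Sigma_0M\oplus\Sigma_2M)$ and $j$ maps $\Sigma_2M$ to $\Sigma_0M$, the eigenspace contains a section $\varphi$ of $\Sigma_0M$ with $\|\varphi\|=1$. Then $\|A\varphi\|^2=\|\Box\varphi\|^2=\lambda^2$.

Let $\lambda=0$. The elliptic operator $A$ has the same symbol as the self-adjoint operator $D$, so its index is zero. If $A$ were injective, it would be bijective. Then $\Box=A:\Gamma(\Sigma_+M)\to\Gamma(\Sigma_-M)$ would be bijective and its adjoint $\Box|_{\Gamma(\Sigma_-M)}$ injective, contrary to $\lambda=0$. So we may take $\varphi\in\ker A$.
\end{proof}

The next lemma serves only to compare (ii) and (iii). It is a form of a result of Moroianu \cite{M}, and we prove it by the usual integrability argument for a triple of 2-forms.

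\begin{lem}\label{lem3}
$\Sigma_+M$ has a non-zero Bismut-parallel section if and only if $J$ belongs to a hyper-Hermitian triple inducing the spin structure.
\end{lem}

\begin{proof}
By taking components and applying $j$, it suffices to consider sections $\psi$ of $\Sigma_0M$ of constant non-zero length. For these $B\psi=i\alpha\otimes\psi$ with $\alpha$ real, so $B\psi$ vanishes exactly when its $(0,1)$-part does. By \eqref{split} this means $\db\psi=\frac12\theta^{0,1}\otimes\psi$, that is, $d\sigma=\theta\wedge\sigma$ for $\sigma=\psi^2$.

Normalize $\psi$ so that $\sigma=\Omega_2+i\Omega_3$, and define $\theta_a$ by $d\Omega_a=\theta_a\wedge\Omega_a$. Then
$$
2\,d\sigma=(\theta_2+\theta_3)\wedge\sigma+(\theta_2-\theta_3)\wedge\overline\sigma .
$$
Integrability of $J_1$ means that $d\sigma$ has no $(1,2)$-part, that is, $\theta_2=\theta_3$. The same holds after cyclic permutation of the indices. So the triple is hyper-Hermitian exactly when $\theta_2=\theta_3=\theta$, which is again the equation $d\sigma=\theta\wedge\sigma$.
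\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
For the spinor of Lemma~\ref{lem2}, identity \eqref{B} reads
$$
\lambda^2=\|B\varphi\|^2+\int_M\Big(\frac s6+\frac k{12}\Big)|\varphi|^2 ,
$$
and \eqref{est1} follows.

(i)$\Rightarrow$(ii). Equality forces $B\varphi=0$. Then $|\varphi|$ is a non-zero constant, so equality also forces $k=0$ and $s=6\lambda^2$. We are done unless $\varphi\in\Gamma(\Sigma_-M)$. In that case $\lambda=0$, so $s=0$, and integration of \eqref{k} gives $\theta=0$. Thus $g$ is K\"ahler and $\varphi,j\varphi$ is a parallel frame of $\Sigma_-M=\Lambda^{0,1}M\otimes\Kh$. Hence
$$
T^{1,0}M\cong\Lambda^{0,1}M\cong K^{-1/2}\oplus K^{-1/2}
$$
as bundles with connection. The holonomy therefore consists of complex scalars, and the curvature has the form $R(X,Y)=\rho(X,Y)J$. The first Bianchi identity, applied to three independent vectors, gives $\rho=0$. So $M$ is a quotient of $\mathbb C^2$ by maps $z\mapsto az+b$ with $a\in\mathbb C$. The action is free, so always $a=1$. Thus $T^{1,0}M$, and with it $\Kh=\Sigma_0M$, has trivial holonomy, which proves (ii).

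(ii)$\Rightarrow$(i). By \eqref{B}, the parallel spinor $\psi$ has $\|\Box\psi\|^2=\frac s6\|\psi\|^2$. Hence $\lambda^2\le\frac s6$.

(ii)$\Rightarrow$(iii). By Lemma~\ref{lem3}, $M$ is conformal to a surface on Boyer's list and carries the induced spin structure. For a Hopf surface nothing more is claimed. Otherwise $g=u^2g_0$ with $u>0$ and $g_0$ hyper-K\"ahler, so $6\Delta_{g_0}u=su^3$. As $s$ is constant, integration gives $s=0$, and then $u$ is constant.

(iii)$\Rightarrow$(ii). Lemma~\ref{lem3} supplies the parallel spinor. The listed metrics have constant $s$, and they have $k=0$ because they are locally conformal to scalar-flat K\"ahler metrics.
\end{proof}

The limiting case of Theorem~\ref{th3} requires one more lemma. Its last step follows \cite{AGI}, while the identity theorem in one complex variable takes the place of Aronszajn's theorem.

\begin{lem}\label{lem4}
If $P\psi=0$ and $\psi\not\equiv0$, then $\psi$ is non-zero on a dense set and $d\theta=0$.
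\end{lem}

\begin{proof}
On a coordinate ball $U$ choose a holomorphic frame $h$ of $\Kh$ and write $\psi=fh/|h|^2$. The Chern derivative of $h/|h|^2$ has no $(1,0)$-part, so by \eqref{P}
\begin{equation}\label{f}
\partial f+f\theta^{1,0}=0 .
\end{equation}
On a disc cut out of $U$ by a complex line we can solve $\partial v=\theta^{1,0}$, and then $e^vf$ is antiholomorphic on that disc. So if $f$ vanishes near a point of $U$, it vanishes on every such disc through the point, hence on $U$. As $M$ is connected, the zero set of $\psi$ has empty interior.

Applying $\partial$ to \eqref{f} gives $f\,\partial\theta^{1,0}=0$. Therefore the real form $d\theta$ has type $(1,1)$. Also $d\theta\wedge\Omega=d(d\Omega)=0$. Thus $d\theta$ is anti-self-dual, and $\|d\theta\|^2=-\int_Md\theta\wedge d\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
For $\psi\in\Gamma(\Sigma_0M)$, \eqref{split} gives $|W\psi|^2=|P\psi|^2+\frac12|\Box\psi|^2$, so \eqref{W} becomes
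\begin{equation}\label{kir}
\|\Box\psi\|^2=2\|P\psi\|^2+\int_M\frac k2|\psi|^2 .
\end{equation}
Since $k>0$, \eqref{W} also shows that $A$ is injective. By Lemma~\ref{lem2}, $\lambda\ne0$ and we may take $\psi=\varphi$ in \eqref{kir}. This proves \eqref{est2}.

If equality holds, then $P\varphi=0$ and $k=\inf_Mk$ wherever $\varphi\neq0$. By Lemma~\ref{lem4}, $k$ is constant and $d\theta=0$. Conversely, if $k$ is constant and $P\psi=0$ for some $\psi\not\equiv0$, then \eqref{kir} gives $\lambda^2\le\frac k2$.
\end{proof}

The vanishing theorem was not used above. It too follows from Lemma~\ref{lem1}.

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $\psi$ be a holomorphic section of $\Kh$. By \eqref{split},
$$
(B\psi)^{0,1}=-\tfrac12\theta^{0,1}\otimes\psi,\qquad W\psi=(B\psi)^{1,0}+\tfrac12\theta^{1,0}\otimes\psi .
$$
As $\theta$ is real, $|W\psi|\le|(B\psi)^{1,0}|+|(B\psi)^{0,1}|\le\sqrt2\,|B\psi|$. Subtracting \eqref{W} from three times \eqref{B}, we get
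$$
0=3\|B\psi\|^2-\|W\psi\|^2+\int_M\frac s2|\psi|^2\ge\|B\psi\|^2+\int_M\frac s2|\psi|^2 .
$$
So $\psi$ is $B$-parallel and vanishes where $s>0$, whence $\psi=0$. Applying $j$, we see that $\Box$ is injective on $\Gamma(\Sigma_+M)$. We finish as in \cite{AGI}. By \eqref{lich}, $\ker D=0$, so $\Box:\Gamma(\Sigma_+M)\to\Gamma(\Sigma_-M)$ has index zero. Hence $\ker\Box=0$, and Hodge theory gives the result.
\end{proof}

\noindent{\bf Remark.} For completeness we recall how the Bochner argument for Einstein--Weyl structures (Gauduchon \cite{G2}; see also \cite{AK}) proves Boyer's theorem. For a hyper-Hermitian triple we have $d\Omega_a=\theta\wedge\Omega_a$, hence $d\theta\wedge\Omega_a=0$, for $a=1,2,3$. So $d\theta$ is anti-self-dual and vanishes. On the universal cover $\theta=df$, and $e^{-f}g$ is hyper-K\"ahler, hence Ricci-flat. By \cite{G1} a conformal change makes $\delta\theta=0$, and Ricci-flatness then reads
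$$
\operatorname{Ric}_g=-\nabla\theta+\tfrac12\big(|\theta|^2g-\theta\otimes\theta\big).
$$
Thus $\operatorname{Ric}_g(\theta,\theta)=-\frac12\langle\theta,d|\theta|^2\rangle$ has integral zero. By Bochner's formula the harmonic form $\theta$ is parallel.

If $\theta=0$, then $M$ is hyper-K\"ahler, and it is a $K3$ surface when $b_1=0$. When $b_1>0$, a non-zero harmonic 1-form and its images under the $J_a$ form a parallel coframe, so $M$ is a flat torus. If $\theta\neq0$, scale $g$ so that $|\theta|=2$. The universal cover splits as $\mathbb R\times N^3$ with $\operatorname{Ric}_N=2g_N$. So $N$ is the unit sphere and $e^{-f}g$ is the flat metric of $\mathbb R^4\setminus\{0\}$. The $J_a$ are constant there. The deck transformations are linear similarities commuting with them, that is, right multiplications by quaternions.

\section{Examples}

The standard Hopf surface $S^1\times S^3$ has parallel Lee form of length $2$, with $s=6$ and $k=0$. For the induced spin structure Theorem~\ref{th2} gives $\lambda^2=1$. The condition on the spin structure in (iii) cannot be dropped. On a flat torus with any other spin structure there are no parallel spinors, so $\lambda\ne0$ by \eqref{lich}, although $s=0$.

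The non-K\"ahler limiting surfaces found in \cite{AGI} for \eqref{est2} can be read off from \eqref{P}. Replacing $g$ by $e^fg$ multiplies the squared norm on $\Kh$ by $e^{-f}$. This subtracts $\partial f$ from the $(1,0)$-part of the Chern connection and adds $\partial f$ to $\theta^{1,0}$. So $P$, as an operator on sections of $\Kh$, is conformally invariant.

Now let $g$ be K\"ahler with $s>0$, and let $\eta$ be a non-zero holomorphic section of $K^{-1/2}\cong\Sigma_2M$. Then $P(j\eta)=0$. The metric $sg$ has $k=1$, and therefore $\lambda^2=\frac12$ by Theorem~\ref{th3}. It is not K\"ahler unless $s$ is constant. This applies, for instance, to every product K\"ahler metric on $\mathbb{CP}^1\times\mathbb{CP}^1$ of positive non-constant scalar curvature.

\end{document}
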